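\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\s{\mathbb S}
\newcommand\dd{\mathrm d}
\newcommand\T{\mathcal T}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\far{\beta^{\mathrm{far}}}

\title{Bott--Cattaneo--Rossi invariants and Reidemeister torsion for arbitrary long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generating series of the Bott--Cattaneo--Rossi invariants of a long $n$-knot is $(-1)^n$ times the logarithm of its normalized Reidemeister torsion. This holds for every $n\geq1$ and every long knot in every punctured rational homology $(n+2)$-sphere. Leturcq obtained the formula for virtually rectifiable null-homologous knots, in integral homology spheres when $n\geq2$, and subject to an announced invariance theorem when $n$ is even. We remove these hypotheses and prove the invariance theorem. For even $n$, we also show that the integrals associated with an arbitrary parallelization differ from the invariant by a local term, which cannot be omitted.
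\end{abstract}

\section{Introduction}

\textbf{Configuration space integrals in codimension two}

Bott \cite{Bo} found an analogue, for $n$-knots in $\R^{n+2}$, of the configuration space integrals of classical knot theory. Cattaneo and Rossi \cite{CR,Ro} derived from BF theory a sequence $(Z_k)_{k\geq2}$ of such integrals for long knots. These are isotopy invariants when $n\geq3$ is odd, and are called the Bott--Cattaneo--Rossi (BCR) invariants. Leturcq extended them to punctured integral homology spheres for odd $n\geq 3$ \cite{L1}, and to punctured rational homology spheres for $n=1$ \cite{L3}.

When $n$ is even, the proof of invariance leaves an anomaly. Cattaneo and Rossi corrected it for $n=2$. Sakai and Watanabe \cite{SW} corrected it for all even $n$, for knots equipped with a regular homotopy to the trivial knot. Leturcq announced an invariance theorem for even $n$ in \cite[Theorem 2.17]{L2}. To our knowledge its proof has not appeared.

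\medskip\textbf{Earlier computations}

Watanabe \cite{Wa} related the BCR invariants of ribbon knots to their Alexander polynomials. The most general result so far is Leturcq's formula \cite[Theorem 2.33]{L2}, which expresses all the $Z_k$ in terms of the Reidemeister torsion. It assumes that the knot is null-homologous, that the ambient manifold is an integral homology sphere if $n\geq2$, and that the knot is \emph{virtually rectifiable}. The last condition means that a connected sum of copies of the knot has constant tangent map in some parallelization. It is a real restriction when $n\equiv3\bmod4$: for knots in $\R^{n+2}$ the obstruction is the Smale invariant, a nonzero multiple of the signature \cite{HM}. For even $n$, the formula also depends on the announced theorem.

\medskip\textbf{Results of this article}

We show that none of these assumptions is needed.

\begin{thmnonnum}[Theorems \ref{inv} and \ref{main}]
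Let $n\geq1$, and let $\psi$ be any long knot in any asymptotic rational homology $\R^{n+2}$. The invariants $Z_k(\psi)$ are well defined, and
\[\sum_{k\geq2}Z_k(\psi)h^k=(-1)^n\ln\T_\psi(e^h),\]
where $\T_\psi$ is the normalized Reidemeister torsion of Definition \ref{torsion}.
\end{thmnonnum}

For even $n$, the invariant is defined with propagators that are constant along the knot, and these always exist. Theorem \ref{corr} treats the integrals given by an arbitrary parallelization, including those given by the round volume forms in $\R^{n+2}$. They satisfy the same formula after a local term is subtracted. We prove that this term does not always vanish.

The first step is to give up parallelizations, as Bott and Cattaneo did for $3$-manifolds \cite{BC}. A closed form on the sphere bundle does not see the rectifiability obstruction. We then follow the strategy of \cite{L2}: we choose propagators adapted to a Seifert hypersurface and to nested neighborhoods of the knot, compare with the trivial knot, and reduce to the wheel diagram. We construct these propagators by a cohomological argument instead of explicit chains. We evaluate the wheel as the supertrace of an integral operator, and this also handles knots that are not null-homologous. That the one-loop term of BF theory should be a torsion is an old idea in physics; see \cite{CCM} for $n=1$.

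The main theorem of \cite{L2} is not used. We quote the standard description of compactified configuration spaces and Milnor's duality theorem. For $n=1$ and knots of nonzero self-linking number only, we also quote the additivity of $Z_k$.

\medskip\textbf{An application to the perturbative expansion of Chern--Simons theory}

Let $(\mathcal Z_k)_{k\geq0}$ be the perturbative expansion of Chern--Simons theory for long knots in asymptotic rational homology $\R^3$ \cite{Les}, and let $w_C$ be the Conway weight system of \cite{BNG}. Leturcq proved in \cite{L3} that $\sum_k w_C(\mathcal Z_k(\psi))h^k=\exp(-\sum_{k\geq2}Z_k(\psi)h^k)$ for every long knot. Our theorem therefore gives
\[\sum_{k\geq0}w_C(\mathcal Z_k(\psi))\,h^k=\T_\psi(e^h)\]
for every long knot. In \cite{L3} this is obtained for null-homologous knots. For example, the core of a Heegaard solid torus in a lens space of order $m$ gives $\sinh(h/2)/(m\sinh(h/2m))$.

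\medskip\textbf{Structure of this article}

Section \ref{sdef} contains the definitions and the statements. Section \ref{scomp} expresses $Z_k$ as a supertrace, and Section \ref{sproof} evaluates it. Section \ref{sinv} proves the invariance theorem and treats the even-dimensional correction. Section \ref{scons} constructs the propagators used in Section \ref{scomp}. The last two sections do not depend on the computations of Sections \ref{scomp} and \ref{sproof}.

\section{Definition of $(Z_k)_{k\geq2}$ and main statements}\label{sdef}

Homology has real coefficients unless otherwise stated. Boundaries are oriented with the outward normal first. In a fiber integral the fiber comes first: $\int_X\xi(x)\wedge\zeta(y)=(\int_X\xi)\,\zeta$.

\subsection{Asymptotic rational homology $\R^{n+2}$ and long knots}

Let $M$ be a closed oriented smooth manifold with the rational homology of $\s^{n+2}$, and let $\infty\in M$. Identify a neighborhood of $\infty$ with $\{|x|\geq1\}\cup\{\infty\}\subset\R^{n+2}\cup\{\infty\}$. We call $M^\circ=M\setminus\{\infty\}$ an \emph{asymptotic rational homology $\R^{n+2}$}. Points of $\R^{n+2}$ are written $x=(x',\bar x)\in\R^2\times\R^n$.

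A \emph{long knot} is an embedding $\psi\colon\R^n\to M^\circ$ with $\psi(z)=(0,z)$ for $|z|\geq1$, whose image meets this neighborhood of $\infty$ in no other point. Set $K=\psi(\R^n)$ and $\bar K=K\cup\{\infty\}$. The trivial knot in $\R^{n+2}$ is denoted by $\psi_0$.

A \emph{framing} of $\psi$ is a trivialization $\nu_z\colon\R^2\times\R^n\to T_{\psi(z)}M$ that extends $T_z\psi$ and is standard outside a compact set. Framings exist. Indeed, an oriented plane bundle over $\s^n$ is trivial unless $n=2$, and in that case the normal Euler number is the self-intersection of $\bar K$, which is zero. A \emph{parallelization} is a trivialization of $TM^\circ$ that is standard on $\{|x|\geq 1\}$. We do not assume that one exists.

\subsection{BCR diagrams}

A \emph{BCR diagram} $\Gamma$ is an oriented cycle of length at least two, together with \emph{legs}, which are edges from univalent vertices to the cycle. Vertices and edges are \emph{internal} or \emph{external}. Legs are external edges. Their sources are internal vertices, said to be of type $\ell$. Each vertex of the cycle has one of four types:
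\begin{center}
\begin{tabular}{c|c|c|c|c}
type& vertex & incoming cycle edge & outgoing edge & number of legs\\\hline
$x$&external&external&external&1\\
$y$&internal&internal&internal&1\\
$p$&internal&external&internal&0\\
$q$&internal&internal&external&0
\end{tabular}
\end{center}
The diagram has \emph{degree} $k$ if its vertex set $V$ has $2k$ elements. We always take $k\geq2$. The \emph{wheel} $\Gamma_k$ is the diagram whose cycle vertices all have type $x$.

Let $c(\Gamma)$ be the number of connected components of the union of the internal edges. Unless the whole cycle is internal, each component is a \emph{segment} from a vertex $p$ to a vertex $q$. Order $V$ by listing the pair (source, target) of each leg and the pair $(p,q)$ of each segment. This \emph{canonical order} is well defined up to even permutations. Set
\[\epsilon(\Gamma)=-(-1)^{k(n+1)+c(\Gamma)}.\]

\subsection{Propagators}

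Let $C_1(M^\circ)$ be the real blow-up of $M$ at $\infty$. Let $C_2(M^\circ)$ be obtained from $M^2$ by blowing up $(\infty,\infty)$, and then the closures of $\infty\times M^\circ$, $M^\circ\times\infty$ and the diagonal. Its boundary is $\partial_\infty\cup\partial_\Delta$. On $\partial_\infty$ at least one point is at infinity, and the direction $G(x,y)=(y-x)/|y-x|$ is defined. The face $\partial_\Delta$ is the closure of the bundle $UM^\circ$ of tangent directions. For a Euclidean space, $G$ is defined on all of $C_2$.

Let $T$ be the exchange of the two points. On spheres and sphere bundles, $T$ denotes the antipodal map. A form $\xi$ is \emph{symmetric} if $T^*\xi=(-1)^n\xi$.

\begin{df}
An \emph{internal propagator} is a closed $(n-1)$-form $\alpha$ on $C_2(\R^n)$ that equals $G^*\omega'$ on the boundary, where $\omega'$ is a symmetric form of integral one on $\s^{n-1}$.

An \emph{external propagator} is a closed $(n+1)$-form $\beta$ on $C_2(M^\circ)$ that is symmetric on $\partial_\Delta$ and equals $G^*\omega$ on $\partial_\infty$, where $\omega$ is a symmetric form of integral one on $\s^{n+1}$. It is \emph{flat} if its restriction to $UM^\circ|_K$ is the pull-back of $\omega$ under some framing of $\psi$. It is a \emph{propagator of} a parallelization $\tau$ if its restriction to $UM^\circ$ is the pull-back of $\omega$ under $\tau$.
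\end{df}

By Stokes' theorem, $\beta$ has integral one on each fiber of $UM^\circ$. Propagators exist (Section \ref{shom}), and so do flat ones when $n$ is even (Lemma \ref{adm}).

\subsection{Definition of $Z_k$}

A configuration of $\Gamma$ is an injection $V\to M^\circ$ that sends the internal vertices into $K\cong\R^n$. These form the interior of a compact manifold with corners $C_\Gamma(\psi)$, on which each external edge defines a smooth map to $C_2(M^\circ)$ and each internal edge a smooth map to $C_2(\R^n)$ \cite{Ro,L1}. Every vertex $v$ has exactly one outgoing edge. Let $\omega_v$ be the pull-back of $\alpha$ or $\beta$ by the map of this edge.

Given an order on $V$, orient $C_\Gamma(\psi)$ as the ordered product of copies of $\R^n$ and $M^\circ$, and consider $\int_{C_\Gamma(\psi)}\bigwedge_v\omega_v$. The factors have dimension $\equiv n$ and the forms have degree $\equiv n+1$ modulo $2$. Hence, for every $n$, a permutation of the order multiplies this integral by its signature. Using the canonical order, set
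\[I_k(\psi;\alpha,\beta)=\frac1{(2k)!}\sum_\Gamma\epsilon(\Gamma)\int_{C_\Gamma(\psi)}\bigwedge_{v\in V}\omega_v,\]
where $\Gamma$ runs over the BCR diagrams with vertex set $\{1,\dots,2k\}$.

\begin{theo}\label{inv}
If $n$ is odd, $I_k(\psi;\alpha,\beta)$ has the same value for all propagators. If $n$ is even, it has the same value for all $(\alpha,\beta)$ with $\beta$ flat.
\end{theo}

This value is the \emph{BCR invariant} $Z_k(\psi)$. Since propagators can be pulled back, it is invariant under compactly supported diffeomorphisms, and hence under isotopy.

\begin{rmq}\label{compare}
Here is the comparison with Leturcq's definitions.
\begin{enumerate}
\item The propagating forms of \cite{L1} are the propagators of a parallelization $\tau$. For even $n$, \cite[Theorem 2.17]{L2} requires $\tau$ to restrict to a framing of $\psi$, so these propagators are flat. We work with forms throughout, whereas \cite{L2} uses dual chains.
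\item Leturcq numbers the edges and uses a pair $(\alpha_i,\beta_i)$ for the edge numbered $i$. This gives the polarization of the homogeneous polynomial $I_k$. The propagators of $\tau$ form an affine space, and a homogeneous polynomial that is constant on an affine space has a polarization with the same constant value there.
\item For odd $n$, our signs are those of \cite{L1,L2}. Along a maximal external path $q\to x_1\to\dots\to x_j\to p$, the half-edge forms of \cite[Section 2.5]{L2} multiply to $(-1)^j$ times the order $(q,p)(\ell_1,x_1)\cdots(\ell_j,x_j)$. Unless the cycle is internal, passing to our pairs $(p,q)$, or closing up the wheel, costs one more sign. The prefactor used there is $-1$ for each external edge of the cycle. The product of these signs is $-(-1)^{c(\Gamma)}$.
\item For even $n$, our sign is that of the arXiv version of \cite{L2} multiplied by $-1$ for each external edge. This change is needed for the cancellations of Section \ref{svar}. It does not affect the wheel, which is the only diagram that contributes in \cite{L2}.
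\end{enumerate}
\end{rmq}

\subsection{Alexander polynomials and Reidemeister torsion}

Let $E$ be the exterior of $\bar K$. By Alexander duality it has the rational homology of a circle. Let $s$ be the generator of $H_1(E;\Z)/\text{torsion}$ for which the positive meridian is $t=s^m$ with $m\geq1$. The integer $m$ is the order of $[\bar K]$ in $H_n(M;\Z)$. The homology groups of the infinite cyclic cover are torsion $\Q[s^{\pm1}]$-modules (see \eqref{seif} below). Their orders $\Delta_j(s)$ are the \emph{Alexander polynomials}, and $\Delta_0=s-1$. We write $\doteq$ for equality up to a nonzero constant and a rational power of $t$.

\begin{df}\label{torsion}
The \emph{normalized Reidemeister torsion} of $\psi$ is determined by
\[\T_\psi(t)\doteq(t-1)\prod_{j\geq0}\Delta_j(t^{1/m})^{(-1)^{j+1}},\qquad\T_\psi(1)=1,\qquad\T_\psi'(1)=0.\]
\end{df}

For $m=1$ this is \cite[Definition 2.32]{L2}. The alternating product above is the torsion $\operatorname{tor}(E)$ of \cite{Mi2}, and it is multiplicative in exact sequences. Milnor duality \cite{Mi1} states that $\operatorname{tor}(E,\partial E)(s)\doteq\operatorname{tor}(E)(s^{-1})^{(-1)^{n+1}}$. Since $\operatorname{tor}(\partial E)\doteq(t-1)^{-\chi(\s^n)}$, we get
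\begin{equation}\label{dual}
\T_\psi(t^{-1})=\T_\psi(t)^{(-1)^{n+1}}.
\end{equation}
The exterior of a connected sum is the union of the two exteriors along a thickened meridian, whose torsion is $(t-1)^{-1}$. Hence $\T_{\psi_1\sharp\psi_2}=\T_{\psi_1}\T_{\psi_2}$.

\subsection{The Reidemeister torsion in terms of BCR invariants}

\begin{theo}\label{main}
For every $n\geq1$ and every long knot $\psi$ in an asymptotic rational homology $\R^{n+2}$,
\[\sum_{k\geq2}Z_k(\psi)h^k=(-1)^n\ln\T_\psi(e^h).\]
\end{theo}

It follows that $Z_k$ is rational, is additive under connected sum, and vanishes when $k\equiv n\bmod2$. In particular, it agrees with the extension $\frac12Z_k(\psi\sharp\psi)$ used in \cite{L1,L2} when no suitable parallelization is available.

\begin{theo}\label{corr}
Let $n$ be even, and fix $\omega$ and $\omega'$. There is an $n$-form $\Phi_k$ on $GL^+_{n+2}(\R)$ such that
\[I_k(\psi;\alpha,\beta)=Z_k(\psi)+\int_{\R^n}(\tau^{-1}\nu)^*\Phi_k\]
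for every parallelized $(M^\circ,\tau)$, every long knot $\psi$ with a framing $\nu$, and all propagators of $\tau$ with boundary forms $\omega$, $\omega'$. For each even $n$, there are data for which the last integral is nonzero, with $k=3$ and $\psi=\psi_0$.
\end{theo}

\section{Computing $Z_k$ from admissible propagators}\label{scomp}

When $n=1$, the linking number of $\bar K$ with a parallel is well defined in $\Q/\Z$. We assume that this \emph{self-linking number} is zero until Section \ref{send}. Fix $k_0\geq2$, set $R=2k_0+10$, and let $2\leq k\leq k_0$.

\subsection{Admissible propagators}

Set $\theta=\arg x'$ and $r(x)=C|x'|^2/(1+|x|^2)^2$. The function $r$ is smooth on $\s^{n+2}$. For large $C$, the set $\{r\leq R+3\}$ is a thin tubular neighborhood of the trivial knot, including $\infty$. Identify it with a tubular neighborhood of $\bar K$, by a diffeomorphism that is the identity near $\infty$ and takes $\psi_0$ to $\psi$. If $n=1$, choose the identification so that a parallel with constant $\theta$ has linking number zero with $\bar K$. Extend $r$ to $M$ with values greater than $R+3$ elsewhere. Set $N_j=\{r\leq j\}$ and $E_j=\{r\geq j\}$.

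The class in $H^1(E_2;\Z)$ that sends $s$ to $1$ restricts to $m\,\dd\theta/2\pi$ on $E_2\cap N_{R+3}$.

\begin{lm}
This class is dual to a connected cooriented hypersurface $\Sigma\subset E_2$ with connected complement, which meets $N_{R+3}$ in the $m$ sheets $\theta\in\frac{2\pi}m\Z$.
\end{lm}
\begin{proof}
A regular level of a map to the circle is a dual hypersurface with the required form in $N_{R+3}$. Take such a hypersurface with as few components as possible. If a component of its complement touched two different components on their positive sides, or on their negative sides, we could join them by a tube outside $N_{R+3}$. So each vertex of the dual graph has at most one incoming and one outgoing edge, and the graph is an oriented path or cycle. Our class is primitive and is pulled back from this graph. Hence the graph is a single loop.
\end{proof}

Thicken $\Sigma$ to a thin closed collar, given by rotations in $N_{R+3}$. Let $a$ be the pull-back of a bump $1$-form on the collar interval, positive in its interior and of integral $1/m$. Extend $a$ by zero to $E_2$. We write the open collar as $\Sigma\times J$, with coordinate $u\in J=(0,1/m)$ and $a=\dd u$. Extend $a$ to a closed form on $M\setminus\bar K$ so that
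\[a=\dd\theta/2\pi+\dd g\quad\text{on }N_{R+3}\setminus\bar K,\]
where $g$ is a function of $(r,\theta)$ that vanishes on $N_1$ and depends only on $\theta$ for $r\geq2$. The same formula defines $a$ on the whole complement of the trivial knot. There the role of $\Sigma$ is played by a union $\Sigma_0$ of $m$ disks.

Let $X=E_2\setminus(\Sigma\times J)$, and let $i_-,i_+\colon\Sigma\to X$ be the inclusions at $u=0$ and $u=1/m$. We have $H_j(E)=0$ for $j\geq2$, and $H_1(E)$ injects into $H_0(\Sigma)$. By the Mayer--Vietoris sequence, $i_+-i_-\colon H_j(\Sigma)\to H_j(X)$ is therefore an isomorphism for $j\geq1$. The same sequence in the infinite cyclic cover gives, as in \cite{Lev},
\begin{equation}\label{seif}
\Delta_j(s)\doteq\det\bigl(s\,i_+-i_-\colon H_j(\Sigma)\to H_j(X)\bigr).
\end{equation}

Let $\eta$ be a rotation-invariant $n$-form on $\R^n$ of integral one, supported in $\{|\bar x|\leq1/2\}$ and even under $\bar x\mapsto-\bar x$ up to orientation. The form $\omega=\frac{\dd\theta}{2\pi}\wedge\eta(\bar x/|x'|)$ on $\s^{n+1}$ is symmetric and has integral one. On $N_{R+3}$, blown up at $\infty$, define
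\[\mu=\begin{cases}\eta(\bar x)&|x|\leq1,\\0&|x|\geq1,\end{cases}\qquad
\lambda=\begin{cases}0&|x|\leq1,\\(-1)^n\,a\wedge\eta(\bar x/|x'|)&|x|\geq1.\end{cases}\]
These forms are smooth and closed, since the tube is thin where $|x|=1$. We have $\int_K\mu=1$ and $a\wedge\lambda=0$. The form $\lambda$ vanishes near $K$ and equals $T^*\omega$ on the sphere at infinity. Set
\[\far(x,y)=\mu(x)\wedge a(y)+\lambda(x).\]
The next lemma is proved in Section \ref{scons}.

\begin{lm}\label{adm}
There are flat symmetric propagators $\beta$ for $\psi$ and $\beta_0$ for $\psi_0$ that coincide over $N_R\times N_R$, and each of which satisfies:
\begin{enumerate}
\item[\rm(A)] $\int_{x\in K}\beta(x,y)=a(y)$ for all $y\notin\bar K$;
\item[\rm(B)] $\beta(x,y)=\far(x,y)$ if $r(x)\leq R$ and $r(y)\geq r(x)+1$.
\end{enumerate}
\end{lm}

We call these propagators \emph{admissible}, and use them with a common $\alpha$.

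\subsection{Reduction to the wheel}

With indices modulo $k$, set
\[W=\int_{(E_2)^k}\bigwedge_{i=1}^k a(x_i)\wedge\beta(x_i,x_{i+1}),\]
and define $W_0$ in the same way for the trivial knot.

\begin{lm}\label{wheel}
We have $Z_k(\psi)=-\frac{(-1)^{k(n+1)}}k\,(W-W_0)$.
\end{lm}
\begin{proof}
For the trivial knot with the flat propagators $G^*\omega'$ and $G^*\omega$, every integrand is pulled back from the quotient by translations along $\R^n$. It has top degree, so it vanishes. Thus $Z_k(\psi_0)=0$, and $Z_k(\psi)=I_k(\psi;\alpha,\beta)-I_k(\psi_0;\alpha,\beta_0)$.

In each diagram, first integrate over the sources of the legs that end at external vertices. By (A), this leaves a factor $a$ at each external vertex. Suppose that $v\to w$ is an edge of the cycle with $r(v)\leq R$ and $r(w)\geq r(v)+1$. Then $w$ is external, and the edge carries $\mu(v)\wedge a(w)+\lambda(v)$. The first term is killed by the factor $a(w)$. The second is killed by $a(v)$ if $v$ is external, and is zero if $v$ is internal. So the integrand vanishes.

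Going around the cycle, we see that where the integrand is nonzero and one cycle vertex lies in $N_2$, all vertices lie in $N_{2+2k}\subset N_R$. There the integrands for $\psi$ and $\psi_0$ coincide. Every diagram other than the wheel has an internal vertex on its cycle, so it contributes nothing to the difference. The wheel contributes $W-W_0$. No sign arises from its legs, because $a\wedge\beta$ and an external vertex both have parity $n$. Finally, there are $(2k)!/k$ labeled wheels.
\end{proof}

\subsection{The wheel as a supertrace}

Choose closed forms on $\Sigma$ that represent a basis of $H^j(\Sigma)$. A smooth compactly supported function $F\colon J\to H^j(\Sigma)$ then defines a $j$-form $\xi_F$ on $E_2$, supported in the collar, with $a\wedge\xi_F$ closed. Define a $j$-form on $E_3$ by
\[P\xi_F=(-1)^{nj+n+1}\int_{x\in E_2}\xi_F(x)\wedge a(x)\wedge\beta(x,\cdot).\]

\begin{lm}\label{stokes}
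If $j\geq1$, then $\dd P\xi_F=a\wedge\xi_F$. If $j=0$, then $\dd P\xi_F=(\xi_F-\bar F)\,a$, where $\bar F$ is the integral of $\xi_Fa$ over a meridian. The same holds for the trivial knot.
\end{lm}
\begin{proof}
Set $\zeta=\xi_F\wedge a$ and apply Stokes' theorem to the fiber, which is $E_2$ blown up at $y$. The sphere around $y$ contributes $(-1)^{(j+1)(n+1)}\zeta(y)$ to $\dd\int_x\zeta\wedge\beta$. With the sign in the definition of $P$, this is $a\wedge\xi_F$.

On $\partial E_2$, (B) applies. We have $\zeta\wedge\lambda=0$, and $\zeta\wedge\mu$ has degree $n+1+j$, whereas $\dim\partial E_2=n+1$. So this boundary contributes zero if $j\geq1$, and a constant multiple of $a$ if $j=0$. The constant is determined by the exactness of $\dd P\xi_F$.
\end{proof}

For $u\neq u'$ in $J$, the form $\beta$ restricts to a smooth closed form $b_{u,u'}$ on the product $\Sigma\times\Sigma$ of the two leaves. Identify $H^j(\Sigma\cap E_3)$ with $H^j(\Sigma)$. By Fubini's theorem there is a kernel $p_j(u,u')\in\operatorname{End}H^j(\Sigma)$, continuous for $u\neq u'$, such that
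\[\bigl[P\xi_F|_{\text{leaf }u'}\bigr]=\int_Jp_j(u,u')F(u)\,\dd u\qquad\text{for }u'\notin\operatorname{supp}F.\]
We will see in Section \ref{sproof} that $p_j$ is bounded. It thus defines a Hilbert--Schmidt operator $P_j$ on $L^2(J,H^j(\Sigma))$. For $k\geq2$, $\Tr P_j^k$ is the integral over $J^k$ of the trace of the cyclic product of the kernels. The trivial knot has only one such operator, in degree zero, and we denote it by $P^{\mathrm{triv}}$.

\begin{prop}\label{super}
We have
\[Z_k(\psi)=-\frac1k\Bigl(\sum_{j=0}^n(-1)^j\Tr P_j^k-\Tr(P^{\mathrm{triv}})^k\Bigr).\]
\end{prop}
\begin{proof}
The factors $a(x_i)=\dd u_i$ restrict the integral $W$ to the collar and retain only the components of $\beta$ along the leaves. So we may fix distinct $u_1,\dots,u_k$ and study the integral of $\bigwedge_ib_{u_i,u_{i+1}}(x_i,x_{i+1})$ over $\Sigma^k$.

Let $\phi\colon\Sigma\to\Sigma\cap E_4$ be a smooth map that is the identity on $E_5$. On $\Sigma\cap N_5\cong[2,5]\times\partial\Sigma$, we require that it change only $r$, without decreasing it, and that it preserve $N_5$. Use the same map on $\Sigma_0$. Set $b'_{u,u'}=(\mathrm{id}\times\phi)^*b_{u,u'}$.

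The forms $a$ and $\lambda$ vanish on the leaves. By (B), both $b$ and $b'$ vanish when $r(x)\leq R$ and $r(y)\geq r(x)+1$. The cyclic products of the $b$ and of the $b'$ can differ only where some $x_i$ lies in $N_5$. There, both vanish unless all the points lie in $N_{5+k}$, where $\beta=\beta_0$. Replacing $b$ by $b'$ therefore changes the integrals for $\psi$ and for $\psi_0$ by the same amount.

By (B) again, $b'$ vanishes for $x$ near $\partial\Sigma$. By Stokes' theorem, the integral of the cyclic product of the $b'$ depends only on their classes in
\[H^*(\Sigma\times\Sigma,\partial\Sigma\times\Sigma)=H^*(\Sigma,\partial\Sigma)\otimes H^*(\Sigma).\]
We may thus replace $a(x)\wedge b'(x,y)$ by a finite sum of terms $\sigma(x)\wedge\xi(y)$, with coefficients depending on $(u,u')$. Here $\xi$ is a closed form on $\Sigma$, and $\sigma$ is $\dd u$ times a closed form that vanishes on $\partial\Sigma$. Since $\phi$ is homotopic to the identity, this sum represents the kernel of $(-1)^{nj+n+1}P_j$ on $H^j(\Sigma)$.

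A product $\sigma_1(x_1)\xi_1(x_2)\cdots\sigma_k(x_k)\xi_k(x_1)$ can have nonzero integral only if all the $\xi_i$ have the same degree $j$. Moving $\xi_k(x_1)$ to the front costs $(-1)^{j(kn+1)}$ and pairs each $\xi_{i-1}$ with $\sigma_i$, which gives the trace. The coefficient of $\Tr P_j^k$ is therefore
\[(-1)^{j(kn+1)+k(nj+n+1)}=(-1)^{j+k(n+1)}.\]
The same computation applies to $\Sigma_0$. Conclude with Lemma \ref{wheel}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

We write $\equiv$ for equality of power series in $h$ up to terms of degree at most one.

\subsection{Positive degrees}

\begin{lm}\label{pos}
For $j\geq1$, we have $\sum_{k\geq2}\frac{h^k}k\Tr P_j^k\equiv-\ln\Delta_j(e^{-h/m})$.
\end{lm}
\begin{proof}
By Lemma \ref{stokes}, $P\xi_F$ is closed on $X\cap E_3$, and its class on the leaf $u'$ has derivative $F(u')$. So its class $\chi\in H^j(X)$ satisfies $(i_+^*-i_-^*)\chi=\int_JF$. Setting $D=i_-^*(i_+^*-i_-^*)^{-1}$, we obtain
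\[P_j=\mathsf A+\mathsf B,\qquad(\mathsf AF)(u')=\int_0^{u'}F,\qquad\mathsf BF=D\int_JF.\]
The Volterra operator $\mathsf A$ has $\Tr\mathsf A^k=0$ for $k\geq2$, and $\mathsf B$ has finite rank. Expanding the powers of $\mathsf A+\mathsf B$ and grouping cyclic words by their number $l$ of letters $\mathsf B$, we get
\[\sum_{k\geq2}\frac{h^k}k\Tr P_j^k\equiv\sum_{l\geq1}\frac1l\Tr\bigl(h\mathsf B(1-h\mathsf A)^{-1}\bigr)^l.\]
The operator $(1-h\mathsf A)^{-1}$ multiplies constant functions by $e^{hu}$, and $h\int_Je^{hu}\dd u=e^{h/m}-1$. The right-hand side is therefore $-\ln\det(1-(e^{h/m}-1)D)$. Finally,
\[1-(s-1)D=(i_+^*-s\,i_-^*)(i_+^*-i_-^*)^{-1},\]
whose determinant is $\doteq\Delta_j(s^{-1})$ by \eqref{seif}.
\end{proof}

\subsection{Degree zero}

\begin{lm}\label{zero}
We have $\Tr(P^{\mathrm{triv}})^k-\Tr P_0^k=\sum_{l\in\Z\setminus m\Z}(2\pi il)^{-k}$.
\end{lm}
\begin{proof}
Parametrize a meridian in $\partial N_4$ by $u\in\R/\Z$, with $\dd u=a$. It crosses the $m$ collars of $\Sigma_0$ in turn, which identifies $L^2(J,H^0(\Sigma_0))$ with $L^2(\R/\Z)$. By Lemma \ref{stokes}, $P^{\mathrm{triv}}F$ is a primitive of $F-\bar F$. Its constant of integration is found by evaluating $P\xi_F$ at a point outside the closed collars, so it is the integral of $F$ against a bounded function. Hence the kernel is bounded, and for $e_l=e^{2\pi ilu}$ there are constants $c_l$ with
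\[P^{\mathrm{triv}}e_0=c_0e_0,\qquad P^{\mathrm{triv}}e_l=\frac{e_l}{2\pi il}+c_le_0\quad(l\neq0).\]

Since $\Sigma$ is connected, $L^2(J,H^0(\Sigma))$ is the subspace of $1/m$-periodic functions. Let $y\in\partial N_4$. For $x\in E_5$, (B) and symmetry give $a(x)\wedge\beta(x,y)=\pm a(x)\wedge\lambda(y)$. This has positive degree in $y$, so it does not contribute to the function $P\xi_F(y)$. Only the points $x\in N_5$ contribute, and there $\beta=\beta_0$. Thus $P_0$ is the restriction of $P^{\mathrm{triv}}$ to the span of the $e_l$ with $m\mid l$. Both operators are triangular in the Fourier basis, and the lemma follows.
\end{proof}

\subsection{End of the proof}\label{send}

Euler's product formula gives
\[\sum_{k\geq2}\frac{h^k}k\sum_{l\notin m\Z}(2\pi il)^{-k}=-\ln\frac{\sinh(h/2)}{m\sinh(h/2m)}.\]
Together with Proposition \ref{super} and Lemmas \ref{pos} and \ref{zero}, this yields, up to order $k_0$,
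\[\sum_{k\geq2}Z_k(\psi)h^k\equiv-\ln\frac{e^{-h}-1}{e^{-h/m}-1}+\sum_{j\geq1}(-1)^j\ln\Delta_j(e^{-h/m})\equiv-\ln\T_\psi(e^{-h}).\]
Neither end of this formula has a term of degree at most one, and $k_0$ is arbitrary. Now \eqref{dual} proves the theorem, except when $n=1$ and the self-linking number is nonzero.

In that case we use the following result \cite[Theorem 2.18]{L2}: for any two long knots in asymptotic rational homology $\R^3$, $Z_k(\psi_1\sharp\psi_2)=Z_k(\psi_1)+Z_k(\psi_2)$.

Let $\psi^-$ be obtained by reversing the orientations of both $M$ and $K$, with the chart at infinity reflected in its last coordinate. The propagators of $\psi^-$ are the opposites of those of $\psi$. All $2k$ edge forms and all $2k$ vertex orientations change sign, so $Z_k(\psi^-)=Z_k(\psi)$. The exterior and the oriented meridian are unchanged, so $\T_{\psi^-}=\T_\psi$. The self-linking number changes sign, so that of $\psi\sharp\psi^-$ is zero. The case already proved gives
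\[2\sum_{k\geq2}Z_k(\psi)h^k=-\ln\T_{\psi\sharp\psi^-}(e^h)=-2\ln\T_\psi(e^h).\]
This completes the proof of Theorem \ref{main}.\qed

\section{On the choice of propagators}\label{sinv}

The analysis of faces below follows the method of Kontsevich \cite{Ko}, as applied to these diagrams in \cite{Ro,Wa,SW,L1}. We give it in full, because we need it without parallelizations and for both parities of $n$.

\subsection{Homotopies of propagators}\label{shom}

Let $Y$ be an oriented $(n+2)$-manifold without boundary, and let $\widehat Y$ be the blow-up of $Y^2$ along its diagonal $\Delta_Y$. Poincar\'e--Lefschetz duality gives
\begin{equation}\label{blow}
H^j_c(\widehat Y)\cong H_{2n+4-j}(Y^2,\Delta_Y).
\end{equation}
For $Y=M^\circ$ this shows that $H^*(C_2(M^\circ),\partial_\infty)=0$. So $G^*\omega$ extends to a closed form, whose symmetric part is an external propagator. For internal propagators we may take $G^*\omega'$.

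\begin{lm}\label{prim}
Given external propagators $\beta^0$ and $\beta^1$, there is a form $\gamma$ with $\dd\gamma=\beta^1-\beta^0$, which is symmetric on $\partial_\Delta$ and is the pull-back of a symmetric form $\gamma_\infty$ of $\s^{n+1}$ on $\partial_\infty$. If $n$ is even and both propagators are flat for the same framing, we may also require that $\gamma=\gamma_\infty+\kappa$ on $UM^\circ|_K\cong K\times\s^{n+1}$, where $\kappa$ is an $n$-form on $K$.

Similarly, two internal propagators differ by $\dd\gamma'$, where $\gamma'$ is the pull-back of a symmetric form of $\s^{n-1}$ on the boundary.
\end{lm}
\begin{proof}
Choose a symmetric primitive $\gamma_\infty$ of $\omega^1-\omega^0$. The vanishing of $H^*(C_2(M^\circ),\partial_\infty)$ provides a primitive $\gamma$ equal to $G^*\gamma_\infty$ on $\partial_\infty$. On $\partial_\Delta$, the form $\gamma$ minus its symmetric part is closed and vanishes at infinity. Since $H^n_c(UM^\circ)=0$, it equals $\dd\delta$ for a form $\delta$ that vanishes at infinity. Extend $\delta$ to a form that vanishes on $\partial_\infty$, and subtract $\dd\delta$ from $\gamma$.

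In the flat case, $\gamma-\gamma_\infty$ is closed on $K\times\s^{n+1}$ and vanishes at infinity. The group $H^n_c(K\times\s^{n+1})$ comes from $K$. So $\gamma-\gamma_\infty=\kappa+\dd\delta$, with $\delta$ symmetric and zero at infinity. Extend $\delta$ symmetrically and subtract $\dd\delta$ as before.

The last assertion follows from $H^{n-1}(C_2(\R^n),\partial)\cong H_{n+1}(C_2(\R^n))=0$. For $n=1$ the internal propagator is unique, and $\gamma'=0$.
\end{proof}

\subsection{The variation formula}\label{svar}

Let $\gamma,\gamma'$ be primitives as in Lemma \ref{prim}, and let $t\in[0,1]$. The closed forms
\[\tilde\alpha=\alpha^0+\dd(t\gamma'),\qquad\tilde\beta=\beta^0+\dd(t\gamma)\]
define edge forms $\tilde\omega_v$ on $[0,1]\times C_\Gamma(\psi)$. The codimension one faces of $C_\Gamma(\psi)$ are of two kinds \cite{Ro,L1}.
\begin{itemize}
\item A nonempty set $S\subset V$ goes to infinity. The face is the product of the configuration space of $V\setminus S$ with the space $Q_{S,\infty}$ of configurations of $S$ in $\R^{n+2}\setminus\{0\}$ up to dilation. Internal vertices lie in $\R^n$.
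\item A set $S$ with $|S|\geq2$ collapses to a point $z$. The face $\partial_SC_\Gamma$ is a bundle over the configuration space of the contracted graph. Its fiber $Q_S$ consists of the configurations of $S$ in $T_zM$, with internal vertices in $T_zK$, up to dilation and translation. The translations are taken along $T_zK$ if $S$ has an internal vertex. The edges within $S$ carry the restrictions of $\tilde\alpha$ and $\tilde\beta$ to the sphere bundles, and the other forms come from the base.
\end{itemize}

\begin{prop}\label{var}
The difference $I_k(\psi;\alpha^1,\beta^1)-I_k(\psi;\alpha^0,\beta^0)$ equals the \emph{anomaly}
\[\mathcal A_k=\frac1{(2k)!}\sum_\Gamma\epsilon(\Gamma)\int_{[0,1]\times\partial_VC_\Gamma}\bigwedge_v\tilde\omega_v.\]
\end{prop}

We first record a vanishing lemma.

\begin{lm}\label{van}
Let $H$ be a subgraph of $\Gamma$ with vertex set $S$, where $|S|\geq3$. The product of the edge forms of $H$ has zero fiber integral over $Q_S$ in each of the following cases.
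\begin{enumerate}
\item[\rm(i)] $H$ is disconnected.
\item[\rm(ii)] $H$ has a univalent vertex that is external, or whose neighbor is internal.
\item[\rm(iii)] $H$ has a bivalent external vertex, or a bivalent vertex with two internal edges.
\item[\rm(iv)] $H$ has two univalent internal vertices with the same external neighbor.
\end{enumerate}
\end{lm}
\begin{proof}
In case (i), translate one component. In case (ii), slide the vertex along its edge. Since $|S|\geq3$, this gives at each point a nonzero vector tangent to $Q_S$ that preserves all edge directions. So the form has no component of top degree along the fiber. The same argument applies in case (iii) if the two neighbors coincide.

In the rest of case (iii), let $w$ be the vertex and $v_1,v_2$ its neighbors, and use Kontsevich's involution $w\mapsto v_1+v_2-w$. In case (iv), exchange the two vertices. Each involution is defined almost everywhere and multiplies the orientation by $(-1)^n$. It exchanges the directions of two edges, reversing both or neither. By symmetry of the forms, it multiplies their product by $(-1)^{n+1}$. So the integral equals its opposite.
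\end{proof}

\begin{proof}[Proof of Proposition \ref{var}]
By Stokes' theorem, we must show that the other faces contribute zero in total.

\emph{Faces at infinity.} Give weights $n$ and $1$ to the tail and head of an external edge, and weights $n-1$ and $0$ to the tail and head of an internal edge. The weights of an edge add up to the degree of its form. The weights at a vertex add up to its dimension. The product of the forms of the edges that meet $S$ is pulled back from $[0,1]\times Q_{S,\infty}$, whose dimension is the total weight at $S$. So the product vanishes unless every edge between $S$ and $V\setminus S$ has weight zero on its outer half.

Suppose that this condition holds. If $n\geq2$, all these edges are internal and leave $S$. This is impossible for edges of a cycle, so there are none, and $S=V$. If $n=1$, these edges are internal and carry locally constant functions. In both cases $|S|\geq2$, since every vertex has an external edge. The product is then a top-degree form annihilated by the translations of $S$ along $\R^n$, so it vanishes.

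\emph{Faces with $|S|\geq3$ and $S\neq V$.} Let $H$ be the subgraph spanned by $S$, and suppose that (i)--(iii) fail. Then $H$ is connected, its external vertices are trivalent, and it contains no leg ending at an internal vertex. If $H$ contains the whole cycle, a leg missing from $H$ must end at a vertex of type $y$. That vertex satisfies (iii), a contradiction. So $H$ meets the cycle in a path. The first vertex of this path is internal and univalent in $H$, and its successor is external by (ii). This vertex and the source of the leg of its successor satisfy (iv).

\emph{Faces with $|S|=2$ and no edge or two edges in $S$.} The fiber is a sphere. With no edge, the fiber integral is zero. With two edges, both have the same type because $k\geq2$, and the form on the sphere bundle is a square up to sign. For even $n$, it is the square of a form of odd degree. For odd $n$, the antipodal map preserves it and reverses the orientation. In both cases the integral is zero.

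\emph{Faces of a single edge $v\to w$.} Move $v$ to the first place in the order. Use $w-v$ as a coordinate, and let the merged vertex $\bullet$ take the place of $w$. Whatever the types of $v$ and $w$, the face is oriented as $(-1)^{n+1}$ times the sphere of directions times the configuration space of the contracted graph. The edge form integrates to $1$ over this sphere, except for an external edge between internal vertices. In that case it gives a $2$-form on $[0,1]\times K$, the same for all such edges.

So, up to a common sign, the face contributes $\epsilon(\Gamma)$ times the integral of the contracted graph, ordered by moving $v$ to the front and deleting it. There are ten types of edges. For $x\to x$ and $y\to y$, the contracted graph has two legs at $\bullet$. Exchanging their sources is an odd automorphism, so the integral is zero. The other eight types match in pairs with the same contracted graph:
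\[\begin{array}{c|l||c|l}
\ell\to x&(\ell,x)\mapsto(\bullet)&p\to q&(p,q)\mapsto(\bullet)\\
x\to p&(\ell,x,p,q)\mapsto-(\ell,\bullet,q)&p\to y&(p,q,\ell,y)\mapsto(\ell,\bullet,q)\\
q\to x&(p,q,\ell,x)\mapsto-(p,\ell,\bullet)&y\to q&(\ell,y,p,q)\mapsto(p,\ell,\bullet)\\
\ell\to y&(\ell,y,p_1,q_2)\mapsto(\bullet,p_1,q_2)&q\to p&(p_1,q,p,q_2)\mapsto(\bullet,p_1,q_2)
\end{array}\]
Each row is a bijection between labeled diagrams with a marked edge of the indicated types. In the two middle rows, $c(\Gamma)$ is the same on both sides and the orders are opposite. In the first and last rows, the orders agree and $c(\Gamma)$ differs by one.

The last row must be modified when the cycle on the left is entirely internal. Then $c(\Gamma)=1$ on both sides, while $(\ell,y)\mapsto(\bullet)$ and $(p,q)\mapsto-(\bullet)$. In every case the two contributions cancel.
\end{proof}

\subsection{Proof of Theorem \ref{inv}}

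Let $n$ be odd. The map $-\mathrm{id}$ of $T_zM$ multiplies each of the $2k$ edge forms by $-1$, so it preserves their product. It preserves the orientation of the product of the $2k$ vertex spaces, and reverses that of the group $T_zK$ of translations. It therefore reverses the orientation of $Q_V$, and $\mathcal A_k=0$.

Let $n$ be even, and let $\beta^0,\beta^1$ be flat for framings $\nu_0,\nu_1$. The group of orientation-preserving linear automorphisms of $\R^{n+2}$ that fix $\R^n$ pointwise is homotopy equivalent to $SO(2)$. Since $\pi_n(SO(2))=0$, the two framings are joined by a path $\nu_t$. Choose a compactly supported time-dependent vector field that vanishes on $K$ and has derivative $\dot\nu_t\nu_t^{-1}$ there. Its flow fixes $K$ and carries $\nu_0$ to $\nu_1$. Pulling back $\beta^1$ by this flow does not change $I_k$, so we may assume that $\nu_0=\nu_1$.

By Lemma \ref{prim}, we may then assume that over $K$
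\[\tilde\beta=\tilde\omega+\dd t\wedge\kappa,\]
where $\tilde\omega$ is a form on $[0,1]\times\s^{n+1}$. The framing identifies $\partial_VC_\Gamma$ with $K\times Q_V$. Expand the integrand in powers of $\dd t\wedge\kappa$. The term without $\kappa$ is a top-degree form pulled back from $[0,1]\times Q_V$, so it is zero. Terms with two factors $\dd t\wedge\kappa$ are zero as well.

Each remaining term involves the fiber integral for the graph $H$ obtained by deleting one external edge from $\Gamma$. We apply Lemma \ref{van}. If the deleted edge has an external endpoint, $H$ satisfies (iii). If it is a leg $\ell\to y$, $H$ satisfies (i). If it has type $q\to p$, $H$ satisfies (ii) at $p$. Hence $\mathcal A_k=0$.\qed

\subsection{Proof of Theorem \ref{corr}}

Let $b$ be the pull-back of $\omega$ to $GL^+_{n+2}(\R)\times\s^{n+1}$ under the action map. By the K\"unneth formula, $b=\omega+\kappa+\dd\gamma$, where $\kappa$ is a closed $(n+1)$-form on the group. We may take $\gamma$ symmetric and zero on $\{1\}\times\s^{n+1}$. Form the integrand of $\mathcal A_k$ with $\omega'$ and $\omega+\dd(t\gamma)$, and integrate it over $[0,1]\times Q_V$. This gives an $n$-form $\Phi_k$ on the group, whose sign we choose according to the orientation of $\partial_VC_\Gamma$.

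Set $\rho=\tau^{-1}\nu\colon\R^n\to GL^+_{n+2}(\R)$. In the framing $\nu$, the restriction of $\beta$ over $K$ is $\omega+\dd\rho^*\gamma$, because $\rho^*\kappa=0$ for reasons of degree. Extend $\rho^*\gamma$ to a symmetric form $\hat\gamma$ on $C_2(M^\circ)$ that vanishes on $\partial_\infty$. Then $\beta-\dd\hat\gamma$ is flat, and Proposition \ref{var} gives the formula.

For the last assertion, we construct a parallelization $\tau$ of $\R^{n+2}$ such that $I_3(\psi_0;\alpha,\beta)$ is not constant on the propagators of $\tau$. Let $L(\theta,w)$ be the line spanned by $(e^{i\theta},w)\in\R^2\times\R^n$. Choose the following data on the unit ball of $\R^n$:
\begin{itemize}
\item generic vectors $w_1,w_2,w_4,w_5\in\R^n$;
\item functions $f_1,f_5$, equal to $1$ near the boundary, whose zero sets are regular and are round spheres meeting transversally in an $(n-2)$-sphere $C$;
\item a compactly supported map $w$ that embeds $C$ in the hyperplane $(w_1+w_4)^\perp$.
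\end{itemize}
For small $\varepsilon>0$, consider five lines depending on $z\in\R^n$:
\begin{gather*}
L_1=L(\tfrac\pi4+\varepsilon f_1,\,w_1+\varepsilon w),\qquad L_2=L(\tfrac\pi4,w_2),\qquad L_3=L(\tfrac\pi2,0),\\
L_4=L(\tfrac{3\pi}4,w_4),\qquad L_5=L(\tfrac{3\pi}4+\varepsilon f_5,\,w_5).
\end{gather*}
They are independent if $n\geq4$ and form a projective frame if $n=2$. So they are constant in some parallelization $\tau$ close to the standard one. Let $\beta_i$ be a propagator of $\tau$ whose boundary form is concentrated near $L_i$. It exists because $H^{n+2}(C_2(\R^{n+2}),\partial)=0$.

Suppose that $I_3$ is constant on the propagators of $\tau$. Then the anomaly of $(\alpha+\dd(t\gamma'),\beta)$ vanishes for all of them and for all $\gamma'$. So does its polarization at $(\alpha,\beta_1),\dots,(\alpha,\beta_5)$. No $L_i$ is tangent to the knot, so diagrams with an external edge between internal vertices contribute zero. The only other diagram of degree $3$ with an internal edge has the cycle $q\to x_1\to x_2\to p\to q$. Its internal edge carries $\dd t\wedge\gamma'$, and its five external edges carry the $\beta_i$ in all possible orders.

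Consider the configurations in $K\times Q_V$ whose external edges are parallel to the assigned lines. The two edges that join $x_1$ to the knot have parallel projections to $\R^2$, and the same holds for $x_2$. So these two pairs of edges are assigned $\{L_1,L_2\}$ and $\{L_4,L_5\}$ in some order, the middle edge is assigned $L_3$, and $z\in C$. The three sides of the triangle $(0,x_1',x_2')$ then have distinct directions. These determine the triangle up to scale and sign, and hence the whole configuration. The same reasoning applies to limits of configurations, so there is no solution on the boundary.

The locus is cut out transversally. Indeed, the three directions are local coordinates on the space of triangles up to scale, $\dd f_1$ and $\dd f_5$ are independent on $C$, and the five external edges form a tree. So the locus is a union of copies of $C$. As the $\beta_i$ concentrate, the polarized anomaly tends to a nonzero multiple of the integral of $\gamma'$ over this locus.

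If the edges $q\to x_1$ and $x_2\to p$ are assigned $L_i$ and $L_j$, then $p-q$ is parallel to $w_i+w_j$, with $w_1$ replaced by $w_1+\varepsilon w$. Choose $\gamma'$ symmetric, supported near the directions $\pm(w_1+w_4)$, and with nonzero integral over the image of $C$. Only four copies of $C$ contribute: those with $\{i,j\}=\{1,4\}$, with either sign.

Two involutions permute these copies transitively. The first is $-\mathrm{id}$. The second reflects $x_1$, $x_2$ and the two leg sources through the midpoint of $p$ and $q$, and exchanges the indices $1$ and $2$ of these vertices. Both preserve the orientation, since $n$ is even. Both preserve the integrand, since the forms are symmetric and the second involution permutes the external edges by two transpositions. So the four contributions are equal and nonzero, which is a contradiction.\qed

\section{Construction of admissible propagators}\label{scons}

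We now prove Lemma \ref{adm}. In this section the neighborhoods $N_j$ are blown up at $\infty$, and $\s_\infty$ denotes the sphere at infinity.

\subsection{The trivial knot}

Consider the subset
\[U=\{(x,y)\mid r(x)\leq R+2,\ r(y)\geq r(x)+\tfrac13\}\]
of $C_2(\R^{n+2})$. It meets $\partial_\infty$ where $x\in\s_\infty$, and the closed form $\far-G^*\omega$ vanishes there. Pushing $y$ away from the knot shows that the pair $(U,U\cap\partial_\infty)$ is homotopy equivalent to $(N_{R+2},\s_\infty)\times\s^1$. The cohomology of $(N_{R+2},\s_\infty)$ is one-dimensional, lies in degree $n$, and is detected by integration over $K$. Therefore $H^{n+1}(U,U\cap\partial_\infty)$ is detected by integration over the product of $K$ with a meridian.

The formulas for $\omega$, $\mu$ and $\lambda$ give
\[\int_{x\in K}G^*\omega=\frac{\dd\theta}{2\pi},\qquad\int_{x\in K}\far=a=\frac{\dd\theta}{2\pi}+\dd g.\]
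So $\far-G^*\omega=\dd\gamma$ on $U$, for a form $\gamma$ that vanishes on $U\cap\partial_\infty$. The function $(-1)^n\int_{x\in K}\gamma$ on the connected set $E_{1/3}$ has differential $\dd g$. After adding a multiple of $\mu(x)$ to $\gamma$, we may assume that it equals $g$.

Let $\chi$ be a smooth function of $(r(x),r(y))$. We require it to be $1$ where $r(x)\leq R+1$ and $r(y)\geq r(x)+1$, and $0$ where $r(x)\geq R+\frac32$ or $r(y)\leq r(x)+\frac12$. Set
\[\beta_0=G^*\omega+\dd(\chi\gamma)+(-1)^nT^*\dd(\chi\gamma).\]
This form is closed and symmetric, and it equals $G^*\omega$ on the boundary. So it is a flat propagator. The supports of $\chi$ and $T^*\chi$ are disjoint, so (B) holds, with $R+1$ in place of $R$.

For $x\in K$, the last term of $\beta_0$ vanishes and $\chi$ is a function of $r(y)$. This function equals $1$ on $E_1$, while $g=0$ on $N_1$. Hence
\[\int_{x\in K}\beta_0=\frac{\dd\theta}{2\pi}+\dd(\chi g)=a,\]
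which is (A).

\subsection{The general case}

Define a closed form on the part of $C_2(M^\circ)$ where $\min(r(x),r(y))\leq R+1$ as follows. It is $\beta_0$ if both points lie in $N_{R+3}$. It is $\far$ if $r(x)\leq R+1$ and $r(y)\geq R+2$. It is $(-1)^nT^*\far$ in the transposed region. These definitions agree on the overlaps, by (B) for $\beta_0$.

Multiply this form by a cutoff function that equals $1$ near $\{\min(r(x),r(y))\leq R\}$, and extend the result by zero. Its differential is a closed $(n+2)$-form with compact support in $\widehat Y$, where $Y$ is the interior of $E_R$. By \eqref{blow},
\[H^{n+2}_c(\widehat Y)\cong H_{n+2}(Y^2,\Delta_Y).\]
This group is zero, because $Y$ has the homology of a circle and $n\geq1$. We can therefore make the form closed by a correction with compact support in $\widehat Y$. Let $\beta$ be the symmetric part of the corrected form.

Where $\min(r(x),r(y))\leq R$, the form $\beta$ is the one we prescribed. This region contains $\partial_\infty$, the sphere bundle over $K$, and all the configurations involved in (A) and (B). Hence $\beta$ is a flat propagator that coincides with $\beta_0$ over $N_R\times N_R$ and satisfies (B). Property (A) follows from the same property of $\beta_0$ when $y\in N_R$, and from (B) when $y\in E_1$. This proves Lemma \ref{adm}.\qed

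\end{document}
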